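# On the universality of benign overfitting for basis pursuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basis pursuit fits $m$ noisy linear measurements of an $s$-sparse vector in $\mathbb R^N$ exactly, using the vector of least $\ell_1$ norm. For Gaussian matrices and very sparse signals, its squared error is known to be asymptotic to $\eta^2/\log(N/m)$, where $\eta$ is the noise level. Whether this holds for other matrices has been open, and even consistency was unknown for random signs. We prove the same law, with the same constant, for every matrix with i.i.d. standardized subgaussian entries. For subgaussian noise it holds whenever $1\ll\log(N/m)\ll m/\log m$, and it can fail once $\log(N/m)$ reaches $m/\log m$. We also determine the error for every sparsity level below the Donoho–Tanner threshold, and show that the spurious coefficients are asymptotically exponential.

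**Index terms.** Basis pursuit, benign overfitting, universality, random polytopes, compressed sensing.

## 1. Introduction

A linear model with more parameters than observations can fit noisy data exactly. Suppose that
$$y=Ax_0+z,\qquad A\in\mathbb R^{m\times N},\quad m\ll N,$$
where $x_0$ has $s$ nonzero entries, the entries of $A$ are i.i.d. with mean zero and variance one, and the noise $z$ is independent of $A$. The natural exact fit for a sparse signal is basis pursuit:
$$\hat x\in\arg\min\{\|x\|_1: Ax=y\}.\tag{BP$_0$}$$
It has no tuning parameter, and it is the limit of the Lasso as the penalty vanishes. We measure its loss by $\|\hat x-x_0\|_2^2$, which is also its excess prediction risk. For discrete matrices the solution need not be unique, so our positive results are stated for all solutions at once.

Put $L:=\log(N/m)$ and $\eta^2:=\|z\|_2^2/m$. Wang, Donhauser and Yang [2] proved that, for Gaussian data and sufficiently sparse $x_0$, the loss is asymptotic to $\eta^2/L$. Thus $(\mathrm{BP}_0)$ is consistent although it fits all of the noise. Their simulations suggested the same law for other designs, and they left its proof open. Barzilai and Shamir [4] recently gave a subgaussian design, with $N$ exponential in $m$, on which the risk diverges. They concluded that the positive results for $\ell_1$ depend crucially on Gaussianity.

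We settle the question for i.i.d. subgaussian matrices. Our starting point is the treatment of residual-constrained basis pursuit by Berk, Plan and Yilmaz [1]. They move the program to the measurement space, where it minimizes the gauge of the random polytope $AB_1^N$. There the error is decided by a lower-order fluctuation, which they capture by localizing the polytope. This viewpoint needs no rotational invariance of $A$. We apply it to exact interpolation, and localize finely enough to find the law of the solution.

## 2. Summary of results

The following special case of Theorem 5.1 answers the question of [2] for subgaussian designs.

**Theorem 2.1 (Universality, simplified).** *Let $A$ have i.i.d. subgaussian entries with mean zero and variance one. Let $z$ be independent of $A$, with i.i.d. entries from a fixed nondegenerate subgaussian law. If $L\to\infty$, $L=o(m/\log m)$ and $s=o(m/L^2)$, then*
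$$\frac{L}{\eta^2}\,\|\hat x-x_0\|_2^2\to1\quad\text{in probability.}$$

Neither law needs to be symmetric or to have a density. The range of dimensions is of optimal order: for random signs and Gaussian noise, the conclusion fails when $L\ge m/\log m$ (Proposition 5.2).

Theorem 5.1 also covers larger $s$. If the nonzero entries of $x_0$ are large and $2sL/m$ is bounded away from $1$ from below, it gives
$$\|\hat x-x_0\|_2^2\sim\eta^2\,\frac{1/L+2sL/m}{1-2sL/m}.$$
For such signals, the law $\eta^2/L$ holds exactly when $s=o(m/L^2)$, and the loss is $o(\eta^2)$ exactly when $s=o(m/L)$. The formula diverges at $m=2sL$, which is the Donoho–Tanner threshold for noiseless recovery [19].

## 3. Related work

Bounds of order $\eta^2$ on the loss were obtained by Wojtaszczyk [7] for Gaussian matrices and extended in [8, 9, 10]. They do not give consistency. Koehler et al. [11] proved consistency for certain anisotropic Gaussian designs.

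The theorem of [2] assumes Gaussian data, $s\lesssim m/L^5$ and $m\log^2m\lesssim N\le\exp(cm^{1/5})$. Its proof uses the convex Gaussian min–max theorem. Kur and Pathak [3] refined the expansion of the loss, again for Gaussian matrices, using Fleury's description of the facets of Gaussian polytopes [17]. Both works give rates of convergence, which we do not. Our ranges of $N$ and $s$ are wider than theirs.

For non-Gaussian designs, Kur and Bizeul [5] and Barzilai and Shamir [4] treat minimum $\ell_p$-norm interpolation with $p>1$; see also [6]. The counterexample for $p=1$ in [4] has $N>2m2^m$. General universality theorems such as [12] concern proportional dimensions. Bakhshi, Ostrowski and Tikhomirov [13] found the first-order optimal value of a subgaussian linear program closely related to our dual program. As explained in [2], that precision is too coarse for the known arguments to yield consistency.

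Several ideas in our proof come from elsewhere:

- Comparing a random polytope with a level set of the Cramér transform goes back to Dyer, Füredi and McDiarmid [14].
- Lemma 6.3 is a tilting argument in the manner of Bahadur and Ranga Rao [15].
- Asgari, Montanari and Saeed [16] analyse convex estimators with Gaussian data by the Kac–Rice formula. We use a smoothed count of this kind, which applies to discrete matrices, and estimate it one column at a time as in Lindeberg's method.
- In the Gaussian case, the link between the loss and uniform points in a facet appears in [3].
- The concentration argument in Lemma 6.5 is that of Guionnet and Zeitouni [18].

## 4. Main theoretical tools

### 4.1 Notation

All limits are as $m\to\infty$. The objects $N$, $x_0$, $z$ and the law of the entries may depend on $m$, while $K$ and $\alpha<1$ are fixed. We assume:

- **(A1)** The entries of $A$ are i.i.d. with mean $0$, variance $1$ and subgaussian norm at most $K$.
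- **(A2)** $L\to\infty$ and $L\log m=o(m)$.
- **(A3)** $x_0$ is deterministic, with support $T$ of size $s$, and $2sL\le\alpha m$.
- **(A4)** $z\ne0$ is deterministic and $L\|z\|_\infty^2=o(\|z\|_2^2)$.

In particular $s=o(m)$ and $\log N=o(m)$. Constants $c,C>0$ depend only on $K$ and $\alpha$ unless stated otherwise. "Whp" means with probability tending to one.

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\mathrm P_F$ for the orthogonal projection onto $F$. The vector $X_I$ is $X$ with the coordinates outside $I$ set to zero. The matrix $A_T$ consists of the columns indexed by $T$, and $\mathrm P_0$ projects onto its range. We identify $x_0$ with its restriction to $T$. Soft thresholding, $\mathrm{soft}_\kappa(x)=\operatorname{sgn}(x)(|x|-\kappa)_+$, acts coordinatewise. The $N(0,\delta^2I)$ density in any dimension is $\varphi_\delta$, and $\varphi:=\varphi_1$.

### 4.2 Tools from probability theory

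We use freely the Hoeffding, Bernstein and Hanson–Wright inequalities, volumetric bounds for nets, and the standard bounds on extreme singular values of subgaussian matrices [20]. We also need the following three results.

**Berry–Esseen.** Consider a sum of independent variables with variance $V$, whose third absolute central moments sum to $M_3$. Its distribution function is within $CM_3/V^{3/2}$ of the normal one with the same mean and variance.

**Šidák's inequality [21].** For a centred Gaussian vector $(g_i)$ and $c_i\ge0$, $\mathbb P(|g_i|\le c_i\ \forall i)\ge\prod_i\mathbb P(|g_i|\le c_i)$.

**Talagrand's inequality [22].** A convex $1$-Lipschitz function $F$ of independent variables in $[-B,B]$ satisfies $\mathbb P(|F-\mathbb EF|\ge x)\le Ce^{-cx^2/B^2}$.

Let $\Lambda(\theta):=\log\mathbb Ee^{\theta A_{11}}$. Then $\Lambda(0)=\Lambda'(0)=0$, $\Lambda''(0)=1$ and $0\le\Lambda(\theta)\le C\theta^2$. For $\theta$ in a bounded interval, $\Lambda'''(\theta)$ and the third absolute moment of the tilted law are bounded in terms of $K$ and the interval. For a sign $\tau\in\{+,-\}$ and $\theta\in\mathbb R^m$, put $\Lambda_\tau(\theta):=\sum_i\Lambda(\tau\theta_i)$.

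### 4.3 Geometric tools

Following [1], let $\|\cdot\|_{1,A}$ be the gauge of the convex hull of the columns outside $T$ and their negatives. Writing $\hat x_T=x_0+h$ turns $(\mathrm{BP}_0)$ into
$$\min_{h\in\mathbb R^T}\ \|x_0+h\|_1+\|z-A_Th\|_{1,A}.\tag{1}$$
Up to scale and sign, $\hat x_{T^c}$ lists barycentric coordinates of the point where the ray through $z-A_Th$ leaves the polytope. Set
$$\ell:=L-\tfrac12\log L,\qquad t:=\sqrt{2\ell},\qquad\text{so that}\quad Ne^{-\ell}/t\asymp m.$$

The proof has three parts. We first solve (1) with the polytope replaced by a deterministic body, close to the ball of radius $t$. We then show that the outer normal at the true exit point is within $O(t^{-2})$ of the normal in this surrogate problem. Finally, we count approximate primal–dual solutions in that window. The count shows that the barycentric coordinates behave like a uniform point of a simplex.

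## 5. Analysis of $(\mathrm{BP}_0)$

### 5.1 The exact error

Define the effective noise level $\eta_*>0$ and the threshold $\kappa$ by
$$\eta_*^2=\eta^2+\sum_j\min\{x_{0,j}^2,\,2L\eta_*^2/m\},\qquad\kappa:=\eta_*\sqrt{2L/m}.\tag{2}$$
The right side of the first equation is $\alpha$-Lipschitz in $\eta_*^2$. Hence the solution is unique, and $\eta^2\le\eta_*^2\le\eta^2/(1-\alpha)$.

**Theorem 5.1 (Universality).** *Assume (A1)–(A4). Then $(\mathrm{BP}_0)$ is feasible whp and, uniformly over its solutions,*
$$\|\hat x-x_0\|^2=(1+o_{\mathbb P}(1))\,\mathcal R,\qquad\mathcal R:=\frac{\eta_*^2}{L}+\sum_j\min\{x_{0,j}^2,\kappa^2\}.$$
*More precisely,*
$$\|\hat x_T-\mathrm{soft}_\kappa(x_0)\|^2=o_{\mathbb P}(\mathcal R),\qquad\|\hat x_{T^c}\|^2=(1+o_{\mathbb P}(1))\,\eta_*^2/L,$$
*and for every bounded Lipschitz $f$,*
$$\frac1m\sum_{j\notin T:\ \hat x_j\ne0}f\Big(\frac{\sqrt{2mL}\,|\hat x_j|}{\eta_*}\Big)\to\int_0^\infty f(x)e^{-x}\,dx\quad\text{in probability.}$$

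Random noise independent of $A$ is handled by conditioning. In Theorem 2.1, whp $\|z\|_\infty^2\lesssim\log m$ and $\|z\|^2\asymp m$, so (A4) follows from (A2). Also $s\kappa^2=o(\eta^2/L)$ there, which proves that theorem.

### 5.2 Limits of universality

**Proposition 5.2.** *Let $x_0=0$ and $L\to\infty$.*

*(a) If $A$ has i.i.d. uniform $\pm1$ entries, then whp some solution satisfies*
$$\|\hat x\|^2\ge\frac{L\|z\|_\infty^2}{\|z\|^2}\cdot\frac{\eta^2}{L}.$$
*So $o(\cdot)$ cannot be replaced by $O(\cdot)$ in (A4). For Gaussian noise and $L\ge m/\log m$, some solution has loss at least $(2-o_{\mathbb P}(1))\eta^2/L$.*

*(b) There are matrices with independent, isotropic, subgaussian rows for which, under (A2) and (A4), $\|\hat x\|^2=(\frac43+o_{\mathbb P}(1))\eta^2/L$. So independence within rows cannot simply be dropped.*

## 6. Proofs

By scaling we take $\eta=1$. For $\kappa'\ge0$ put $h(\kappa'):=\mathrm{soft}_{\kappa'}(x_0)-x_0$, and let $h^*:=h(\kappa)$. Thus $\mathcal R=\eta_*^2/L+\|h^*\|^2$.

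### 6.1 The surrogate program

Since $s+\log m\le Cm/t^2$, whp
$$\|A_T^\top A_T/m-I\|\le C/t,\qquad\|(A_Th)_I\|\le C\sqrt{s+|I|\log m}\,\|h\|\quad\text{for all }h\text{ and }I\subseteq[m].\tag{3}$$
For each fixed $g\in\mathbb R^m$, with probability at least $1-m^{-10}$,
$$\|A_T^\top g\|\le C\sqrt m\,\|g\|/t.\tag{4}$$
Together with (3), this gives $\|\mathrm P_0g\|\le C\|g\|/t$. In particular $\bar z:=A_T^\top z/m$ has norm at most $C/t$ whp.

**Lemma 6.1 (Surrogate).** *Whp there are $h^\circ\in\mathbb R^T$, $v^\circ\in\mathbb R^m$, $W>0$, $\lambda_\pm>0$ and $\pi_\pm\ge0$ with $\pi_++\pi_-=1$, depending on $A$ only through $A_T$, such that the following holds. Put*
$$y^\circ:=z-A_Th^\circ,\qquad\theta_\tau:=\lambda_\tau t^2v^\circ,\qquad\mu_\tau:=\nabla\Lambda_\tau(\theta_\tau).$$

*(a) $A_T^\top v^\circ\in\partial\|\cdot\|_1(x_0+h^\circ)$ and $y^\circ=W\sum_\tau\pi_\tau\mu_\tau$. Also $\langle\mu_\tau,v^\circ\rangle\le1$, with equality if $\pi_\tau>0$, and $\langle\mu_\tau,\theta_\tau\rangle-\Lambda_\tau(\theta_\tau)=\ell$.*

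*(b) $\lambda_\tau\to1$, $\|v^\circ\|\sim1/t$, $\|\theta_\tau\|_\infty\to0$, $\|\mu_\tau-\theta_\tau\|=o(t)$, $\|(I-\mathrm P_0)v^\circ\|\ge c/t$ and $W\sim\eta_*\sqrt m/t$.*

*(c) Each $\nu\in\{t^2v^\circ,\mu_+,\mu_-\}$ satisfies $\|\mathrm P_0(\nu-y^\circ/W)\|=o(1+t\|h^\circ\|)$.*

*Proof.* Let $r\to0$ so slowly that $1/t$, $t\sqrt{(\log m)/m}$ and $t\|z\|_\infty/\sqrt m$ are all $o(r^4)$. Let $\bar\Lambda$ be the $C^2$ function that equals $\Lambda$ on $[-r,r]$ and is quadratic on each side of this interval. Then $\bar\Lambda''=1+O(r)$. With $\bar\Lambda^*$ its convex conjugate, define
$$\mathcal C:=\Big\{x:\sum_i\bar\Lambda^*(x_i)\le\ell\Big\},\qquad\mathcal D:=\operatorname{conv}(\mathcal C\cup-\mathcal C).$$
Both bodies lie between centred balls of radius $(1\pm Cr)t$.

**Step 1: optimality conditions.** Let $h^\circ$ minimize $\|x_0+h\|_1+\|z-A_Th\|_{\mathcal D}$. By (4), $z$ is not in the range of $A_T$, so $W:=\|y^\circ\|_{\mathcal D}>0$. There is a subgradient $v^\circ$ of $\|\cdot\|_{\mathcal D}$ at $y^\circ$ with $A_T^\top v^\circ\in\partial\|\cdot\|_1(x_0+h^\circ)$. It satisfies $\max_{\mathcal D}\langle\cdot,v^\circ\rangle=1$, so $\|v^\circ\|=(1+O(r))/t$.

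Let $\mu_\tau$ be the unique maximizer of $\langle\cdot,v^\circ\rangle$ on $\tau\mathcal C$. By Lagrange multipliers, $\mu_{\tau,i}=\tau\bar\Lambda'(\tau\lambda_\tau t^2v_i^\circ)$ for some $\lambda_\tau>0$. Comparing norms gives $\lambda_\tau=1+O(r)$. The point $y^\circ/W$ maximizes $\langle\cdot,v^\circ\rangle$ on $\mathcal D$, so it is a convex combination of those $\mu_\tau$ with $\langle\mu_\tau,v^\circ\rangle=1$. This proves (a) with $\bar\Lambda$ in place of $\Lambda$. It also gives
$$y_i^\circ/W=\Gamma(t^2v_i^\circ),\qquad\Gamma(x):=\sum_\tau\pi_\tau\,\tau\bar\Lambda'(\tau\lambda_\tau x).\tag{5}$$
Here $\Gamma(0)=0$, $\Gamma'=1+O(r)$ and $|\Gamma'(x)-\Gamma'(0)|\le C\min\{r,|x|\}$.

**Step 2: sizes.** Since $\|A_T^\top v^\circ\|\le\sqrt s$, (3) and (A3) give $\|\mathrm P_0v^\circ\|\le(\sqrt\alpha+o(1))\|v^\circ\|$. By (5), the same holds for $y^\circ$. But $(I-\mathrm P_0)y^\circ=(I-\mathrm P_0)z$ has norm $\sim\sqrt m$. Hence $\|y^\circ\|\asymp\sqrt m$, $W\asymp\sqrt m/t$ and $\|h^\circ\|\le C$.

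**Step 3: no coordinate is large.** Let $I:=\{i:|(A_Th^\circ)_i|>r^2W\}$, so that $|I|\le Ct^2/r^4$. By (3), $\|y_I^\circ\|\le Cr^2\sqrt m$, while $|y_i^\circ|\le2r^2W$ off $I$. With $\kappa':=\Gamma'(0)t^2W/m$, (5) therefore gives $\|y^\circ-m\kappa'v^\circ\|\le Cr^2\sqrt m$. Multiplying by $A_T^\top/m$ yields $\|h^\circ+\kappa'A_T^\top v^\circ\|\le Cr^2$.

The subgradient condition is equivalent to $x_0+h^\circ=\mathrm{soft}_{\kappa'}(x_0+h^\circ+\kappa'A_T^\top v^\circ)$. Therefore $\|h^\circ-h(\kappa')\|\le Cr^2$.

For $\kappa'\le Ct/\sqrt m$, the vectors $h(\kappa')$ form a deterministic curve of bounded length starting at $0$. A union bound over a grid shows that whp $\|A_Th(\kappa')\|_\infty\le C\sqrt{\log m}$ along the whole curve. By (3), the rows of $A_T$ have norm at most $CW$. Hence $\|y^\circ\|_\infty\le Cr^2W$ and $\|\theta_\tau\|_\infty\le Cr^2<r$. So $\bar\Lambda$ may be replaced by $\Lambda$, and (a) follows.

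Moreover,
$$\frac{m\kappa'^2}{2L}\sim\frac{t^2W^2}m\sim\frac{\|y^\circ\|^2}m=1+\|h(\kappa')\|^2+o(1).$$
Thus $m\kappa'^2/(2L)$ solves the contraction equation (2) up to $o(1)$, and so equals $\eta_*^2+o(1)$. This completes (b).

**Step 4: proof of (c).** Inverting (5) gives $\nu-y^\circ/W=\Xi(y^\circ/W)$. Here $\Xi$ acts coordinatewise, vanishes at $0$, is $Cr$-Lipschitz, and is determined by $(\pi_+,\lambda_+,\lambda_-)$. Hence $\nu-y^\circ/W$ is within $Crt\|h^\circ\|$ of $\Xi(z/W)$. The vector $\Xi(z/W)$ has norm at most $Crt$. It is a deterministic $Ct$-Lipschitz function of the four bounded parameters $\pi_+,\lambda_+,\lambda_-,tW/\sqrt m$. Applying (4) on a grid of mesh $1/m$ gives $\|\mathrm P_0\Xi(z/W)\|=o(1)$ whp. ∎

**Lemma 6.2 (Signal coordinates).** *Whp the following holds. If $A_T^\top v\in\partial\|\cdot\|_1(x_0+h)$ and*
$$\big\|\mathrm P_0\big(t^2v-(z-A_Th)/W\big)\big\|=o(1+t\|h^\circ\|),\tag{6}$$
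*then $\|h-h^*\|=o(\|h^*\|+1/t)$.*

*Proof.* Multiply (6) by $\kappa A_T^\top/t^2$ and use $\kappa m\sim t^2W$. This gives $\|h+\kappa A_T^\top v-\bar z\|=o(\|h\|+\|h^\circ\|+1/t)$. Since $x_0+h=\mathrm{soft}_\kappa(x_0+h+\kappa A_T^\top v)$, the same bound holds for $\|x_0+h-\mathrm{soft}_\kappa(x_0+\bar z)\|$. Next,
$$\|\mathrm{soft}_\kappa(x_0+\bar z)-\mathrm{soft}_\kappa(x_0)\|^2\le\sum_{j\in T}\bar z_j^2\big(\mathbf 1\{|x_{0,j}|>\kappa/2\}+\mathbf 1\{|\bar z_j|>\kappa/2\}\big).$$
As $\mathbb E\bar z_j^2=1/m$ and $\mathbb E\bar z_j^4\le C/m^2$, the right side has mean at most $C\mathcal R/L$. So whp
$$\|h-h^*\|=o(\|h\|+\|h^\circ\|+\|h^*\|+1/t).$$
By Lemma 6.1(c) this applies to $(h^\circ,v^\circ)$, and gives $\|h^\circ\|\le2\|h^*\|+1/t$. The claim follows. ∎

From now on we condition on an $A_T$ for which (3), the bound on $\bar z$ and both lemmas hold. All later estimates are uniform in this choice. Put
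$$E:=\operatorname{range}(A_T)+\operatorname{span}\{\mu_+,\mu_-\},\qquad\Pi:=I-\mathrm P_E,$$
so that $\dim E=o(m)$. Let $*$ denote a sign with $\pi_*\ge\frac12$.

### 6.2 The vertices of the polytope

A *signed column* of *type* $\tau$ is $b=\tau a_j$, where $a_j$ is a column of $A$ with $j\notin T$. It is labelled by $(j,\tau)$. Define its centred version, score and weight by
$$\tilde b:=b-\mu_\tau,\qquad\xi_b:=\langle\tilde b,\theta_\tau\rangle,\qquad\omega_b:=1+\max\{-\xi_b,0\}.$$
Put $D_\tau(u):=\Lambda_\tau(\theta_\tau+u)-\Lambda_\tau(\theta_\tau)-\langle\mu_\tau,u\rangle$. Then $0\le D_\tau(u)\le C\|u\|^2$ for all $u$.

**Lemma 6.3 (One column).** *Let $b$ have type $\tau$, and drop the subscript $\tau$.*

*(a) Fix $R$. Uniformly over $\|u\|,\|u'\|\le R$, and over functions $g$ supported in $[-R,R]$ with total variation at most $R$,*
$$te^\ell\,\mathbb E\Big[g(\langle\tilde b,\theta+u\rangle)\,e^{\langle\tilde b,u'\rangle}\Big]=e^{D(u+u')}\varphi\Big(\frac{\langle u+u',\theta\rangle}t\Big)\int g(x)e^{-x}dx+o(1).$$

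*(b) For all $k\in\mathbb R$ and $u\in\mathbb R^m$,*
$$N\,\mathbb E\big[\mathbf 1\{k\le\xi_b\le k+1\}e^{\langle\tilde b,u\rangle}\big]\le Cm\,e^{-k+C\|u\|^2}.$$

*Proof.* Let $\mathbb P_\vartheta$ be the product law with density $e^{\langle b,\vartheta\rangle-\Lambda_\tau(\vartheta)}$ relative to the law of $b$.

(a) Put $w=u+u'$, $\vartheta=\theta+w$ and $\zeta=\langle\tilde b,\theta+u\rangle$. By Lemma 6.1(a), the expectation equals $e^{-\ell+D(w)}\mathbb E_\vartheta[g(\zeta)e^{-\zeta}]$. Under $\mathbb P_\vartheta$, the coordinate $\tilde b_i$ has mean $w_i+O(|w_i|(|\theta_i|+|w_i|))$, variance $1+O(|\vartheta_i|)$ and bounded third absolute moment.

Since $\|\theta\|\sim t\to\infty$ and $\|\theta\|_\infty\to0$, the variable $\zeta$ has mean $\langle w,\theta\rangle+o(t)$ and variance $\sim t^2$. The third absolute central moments of its summands add up to $o(t^2)$. The Berry–Esseen error is therefore $o(1/t)$, and integration by parts gives (a).

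(b) The left side is at most $Ne^{-k-\ell+D(u)}\,\mathbb P_{\theta+u}(k\le\xi_b\le k+1)$. If $\|u\|>t$, bound this probability by $1\le e^{\|u\|^2}/t$. Otherwise, choose $c_0>0$ with $\Lambda''\ge\frac12$ on $[-2c_0,2c_0]$. At most $t^2/c_0^2$ coordinates have $|u_i|>c_0$, and they contribute $o(t^2)$ to $\|\theta\|^2$. Condition on these coordinates and apply Berry–Esseen to the others. The probability is at most $C/t$. ∎

For a set $J$ of signed columns, let $\tilde B_J$ be the matrix with columns $\tilde b$, $b\in J$, and put $\omega(J):=\sum_{b\in J}\omega_b$. Call $J$ *$\varepsilon$-light* if its indices $j$ are distinct and $\omega(J)\le\varepsilon m$. Call $I\subseteq[m]$ *small* if $|I|\le m^{2/3}$. The next two lemmas are proved in the Appendix.

**Lemma 6.4 (All columns).** *Statements (a)–(d) hold whp.*

*(a) $\sum_b(\xi_b)_+^4\le Cm$, and $\#\{b:\xi_b\ge-k\}\le Ce^km$ for all $k\ge0$.*

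*(b) $\|\sum_bp_b\tilde b\|\le C\sqrt m\,\|p\|+C\sum_b|p_b|\sqrt{\omega_b}$ for all real $(p_b)$. In particular $\|\tilde B_J\|\le C\sqrt{m+\omega(J)}$ for all $J$.*

*(c) For each $\tau$ and each $u\perp\mu_\tau$, some $b$ of type $\tau$ has $|\xi_b|\le C$ and $\langle\tilde b,u\rangle\ge c\|u\|$.*

*(d) Every $b$ is **regular**: $\|b\|\le2\sqrt m$, and $\|b_{I^c}\|^2\ge(1-\varepsilon_m)m$ for all small $I$. Here $\varepsilon_m\to0$ is deterministic.*

*(e) For each $\varepsilon>0$ there is $\varepsilon_0>0$ such that whp, for all $\varepsilon_0$-light $J$, all $p\in\mathbb R^J$ and all small $I$,*
$$\|\Pi\tilde B_Jp\|\ge\tfrac12\sqrt m\,\|p\|,\qquad\|\mathrm P_E\tilde B_Jp\|+\|(\tilde B_Jp)_I\|\le\varepsilon\sqrt m\,\|p\|.$$

*(f) For $0<\varepsilon<1$, the expected number of $\varepsilon$-light sets is at most $(C/\varepsilon)^{\varepsilon m}$.*

For an $m\times k$ matrix $G$ and $\rho>0$, define
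$$\Delta_\rho(G):=\rho^{k-m}\det(\rho^2I_m+GG^\top)=\rho^{m-k}\det(\rho^2I_k+G^\top G).$$

**Lemma 6.5 (Determinants).** *Fix $R$ and $\rho\in(0,1)$. Whp, every matrix $B$ formed from at most $Rm$ signed columns with distinct indices satisfies $\Delta_\rho(B/\sqrt m)\le e^{-m+(R+2)\rho m}$.*

### 6.3 Localization

Since $N/m\to\infty$, whp $A$ has rank $m$. Then $(\mathrm{BP}_0)$ is feasible, and $\langle y,v\rangle$ attains its maximum over $\{\|A^\top v\|_\infty\le1\}$ at a vertex $v$. Call $(\hat x,v)$ an *optimal pair* if $v$ is such a vertex and $\hat x$ is any solution. By duality, $A^\top v\in\partial\|\cdot\|_1(\hat x)$.

Let $S:=\{b:\langle b,v\rangle=1\}$. Its indices are distinct, and $|S|\ge m-s$ because $v$ is a vertex. Put
$$h:=\hat x_T-x_0,\qquad u:=t^2(v-v^\circ),\qquad p_b:=m|\hat x_j|/W\quad(b=\tau a_j\in S).$$
Let $\beta_\tau$ be the sum of $p_b/m$ over the $b\in S$ of type $\tau$, and let $\beta:=\beta_++\beta_-$. Subtracting the surrogate identity in Lemma 6.1(a) from $z-A_Th=\frac Wm\sum_Sp_bb$ gives
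$$\frac1m\sum_{b\in S}p_b\tilde b=-e_0,\qquad e_0:=\frac{A_T(h-h^\circ)}W+\sum_\tau(\beta_\tau-\pi_\tau)\mu_\tau\in E.\tag{7}$$

Define the slack $\mathrm{sl}_b:=t^2(1-\langle b,v\rangle)$ and the level $\gamma_\tau:=\lambda_\tau t^2(1-\langle\mu_\tau,v\rangle)$. Through $v=v^\circ+u/t^2$, both are affine functions of $u$. For $b$ of type $\tau$ we also write $\gamma_b=\gamma_\tau$ and $\lambda_b=\lambda_\tau$. Then
$$\lambda_b\,\mathrm{sl}_b=\gamma_b-\xi_b-\lambda_b\langle\tilde b,u\rangle.\tag{8}$$

**Proposition 6.6 (Localization).** *There is $R=R(K,\alpha)\ge1$ such that whp every optimal pair satisfies*
$$\beta=1+o(1),\qquad\gamma_\pm\ge-R,\qquad\|u\|+|\langle\mu_*,u\rangle|\le R,\qquad\|\tilde B_S\|\le R\sqrt m,$$
$$\sum_{b\in S}(p_b^2+\omega_b^2+\gamma_b^2)\le Rm,\qquad\#\{b:\mathrm{sl}_b\le k\}\le Re^{4k}m\quad(k\ge0).$$

*Proof.* We work on the events of Lemma 6.4, with $\varepsilon=1$ in part (e).

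**Step 1: dual feasibility.** Write $\lambda_\tau t^2v=d\,\theta_\tau+u'$ with $u'\perp\mu_\tau$. Then $\gamma_\tau=\lambda_\tau t^2-d\langle\mu_\tau,\theta_\tau\rangle$, so $|d|\le2+2|\gamma_\tau|/t^2$. For $b$ of type $\tau$, the constraint $\langle b,v\rangle\le1$ reads $d\,\xi_b+\langle\tilde b,u'\rangle\le\gamma_\tau$. Lemma 6.4(c) gives $c\|u'\|\le\gamma_\tau+C|d|$. Hence $\gamma_\tau\ge-C$ and $\|u'\|\le C(1+|\gamma_\tau|)$.

For $\tau=*$ we have $\langle\mu_*,v^\circ\rangle=1$. So $d-1=-\gamma_*/(\lambda_*t^2)$, $\lambda_*u=(d-1)\theta_*+u'$ and $\lambda_*\langle\mu_*,u\rangle=-\gamma_*$. Thus
$$\|u\|+|\langle\mu_*,u\rangle|\le C(1+|\gamma_*|).\tag{9}$$

**Step 2: the weights are spread out.** Let $Q:=\frac1m\sum_Sp_b\omega_b$ and $J:=\{b\in S:p_b>Q\omega_b/\varepsilon_0\}$. Then $\omega(J)\le\sum_J\omega_b^2\le\varepsilon_0m$ and $\|p_{S\setminus J}\|^2\le mQ^2/\varepsilon_0$. By (7), $\Pi\tilde B_Sp=0$. Parts (e) and (b) of Lemma 6.4 give
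$$\tfrac12\sqrt m\,\|p_J\|\le\Big\|\sum_{S\setminus J}p_b\tilde b\Big\|\le CmQ.$$
Hence $\|p\|\le C\sqrt m\,Q$, and by part (b) again, $\|e_0\|\le CQ$.

**Step 3: monotonicity.** The subdifferential of $\|\cdot\|_1$ is monotone, so $\langle A_T(h-h^\circ),v-v^\circ\rangle\ge0$. Substitute $A_T(h-h^\circ)/W=\sum_\tau\pi_\tau\mu_\tau-\frac1m\sum_Sp_bb$, and use $t^2(1-\langle b,v^\circ\rangle)\ge-\xi_b/\lambda_b$. This gives
$$\sum_\tau\frac{\pi_\tau\gamma_\tau}{\lambda_\tau}\le\frac1m\sum_S\frac{p_b\xi_b}{\lambda_b}.$$
As $\gamma_\pm\ge-C$, it follows that $|\gamma_*|+Q\le C+\beta+\frac Cm\sum_Sp_b(\xi_b)_+$. For $k\ge1$, Step 2 and Lemma 6.4(a) give
$$\frac1m\sum_Sp_b(\xi_b)_+\le k\beta+\frac{\|p\|}m\Big(\sum_{\xi_b>k}\xi_b^2\Big)^{1/2}\le k\beta+\frac{CQ}k.$$
Taking $k$ to be a large constant yields $|\gamma_*|+Q\le C(1+\beta)$.

**Step 4: total mass.** Apply $I-\mathrm P_0$ to $e_0$ and use Lemma 6.1(b). This gives $ct|\beta-1|\le CQ+o(t)(1+\beta)=o(t)(1+\beta)$. So $\beta=1+o(1)$. It follows that $Q$, $|\gamma_*|$, $\|p\|/\sqrt m$ and the left side of (9) are bounded.

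**Step 5: slacks.** If $\mathrm{sl}_b\le k$, then (8) gives
$$\omega_b+|\gamma_b|\le C_0+2k+(\xi_b)_++2|\langle\tilde b,u\rangle|,\tag{10}$$
where $C_0\ge1$ may be taken as large as we like. Let $V$ be the set of such $b$ with $\omega_b>2C_0+4k$. On $V$ we have $\xi_b<0$ and $\omega_b\le4|\langle\tilde b,u\rangle|$. By Lemma 6.4(b), $\sum_V\omega_b^2\le C(m+\omega(V))$. For large $C_0$ this forces $\sum_V\omega_b^2\le Cm$.

By Lemma 6.4(a), at most $Ce^{4k}m$ other columns have $\mathrm{sl}_b\le k$. Taking $k=0$ gives $\sum_S\omega_b^2\le Cm$, and so $\|\tilde B_S\|\le C\sqrt m$. Squaring (10) and summing over $S$ gives $\sum_S\gamma_b^2\le Cm$. ∎

### 6.4 Counting approximate optimal pairs

Given an optimal pair and a constant $M$, set
$$J:=\{b\in S:p_b>M\text{ or }|\gamma_b|>M\},\qquad S':=S\setminus J.$$
Proposition 6.6 and Cauchy–Schwarz give
$$|J|\le Rm/M^2,\qquad\omega(J)\le Rm/M,\qquad\sum_Jp_b\le Rm/M.\tag{11}$$
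For any set $J$ of signed columns, put
$$F_J:=E+\operatorname{span}J,\qquad|X|_J:=\min_{I\text{ small}}\|\mathrm P_{F_J}X_{I^c}\|.$$
The function $|\cdot|_J$ is positively homogeneous and $1$-Lipschitz.

**Proposition 6.7 (Counting).** *Fix $\varepsilon>0$ and a bounded Lipschitz $f:\mathbb R\to\mathbb R$, and put $\bar f:=\int_0^\infty f(x)e^{-x}dx$. For every sufficiently large constant $M$, whp every optimal pair satisfies*
$$\Big|\frac1m\sum_{b\in S}f(p_b)-\bar f\Big|\le\varepsilon\qquad\text{and}\qquad\Big|u-\frac1m\sum_{b\in S'}p_b\tilde b\Big|_J\le\varepsilon.\tag{12}$$

*Proof.* We choose $\rho$ small, set $\delta:=\rho^3$, then choose $M\ge2/\rho$ large, and finally let $m\to\infty$. The constants $C$ do not depend on $\rho$ or $M$. In this proof $p$ and $u$ are integration variables, and $\hat p,\hat u$ are their values at an optimal pair. Write $U:=\sqrt m\,u$ and $\bar p:=\frac1m\sum_bp_b$.

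**Step 1: a smoothed count.** For each $(R/M)$-light set $J$, let $\mathcal N_J$ be a $\rho\delta\sqrt m$-net of the ball of radius $R^2\sqrt m$ in $F_J$. We take it to be a measurable function of the columns in $J$, with at most $(3R^2/(\rho\delta))^{\dim F_J}$ points. Define
$$Z:=\sum_J\sum_{x\in\mathcal N_J}\sum_{S'}\iint_{\mathcal G}\varphi_\delta\Big(\frac{\tilde B_{S'}p}{\sqrt m}-x\Big)\prod_{b\in S'}\varphi_\delta(\mathrm{sl}_b(u))\,dp\,dU.$$
Here $J$ runs over the $(R/M)$-light sets. The set $S'$ runs over sets of $k\in[m/2,Rm]$ signed columns whose indices are distinct and not used by $J$. The domain $\mathcal G\subseteq\mathbb R^k\times\mathbb R^m$ is defined by five conditions:

1. $p\in[-\rho,M+1]^k$, $|\bar p-1|\le2R\rho$ and $\|p\|^2\le4Rm$.
2. $\|u\|+|\langle\mu_*,u\rangle|\le R+1$, and $|\gamma_b(u)|\le M+1$ for $b\in S'$.
3. $|\mathrm{sl}_b(u)|\le\rho$ for $b\in S'$, and $\mathrm{sl}_b(u)\ge-\rho$ for every $b$ whose index is used by neither $J$ nor $S'$.
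4. $\|\tilde B_{S'}\|\le R\sqrt m$, and all columns of $S'$ are regular.
5. Either $|\frac1m\sum_bf(p_b)-\bar f|\ge\varepsilon/2$, or $|\bar pU-x|_J\ge\varepsilon\sqrt m/2$.

**Step 2: a violation of (12) makes $Z$ large.** Suppose that the events of Lemmas 6.4 and 6.5 and Proposition 6.6 hold, and that an optimal pair violates (12). Take its sets $J$ and $S'$. By (7), the vector $\tilde B_{S'}\hat p_{S'}/\sqrt m$ lies in $F_J$, and its norm is at most $R^2\sqrt m$. Let $x$ be a nearest point of $\mathcal N_J$.

Consider $p=\hat p_{S'}+w$ and $U=\sqrt m\,\hat u+w'$, where
$$\|w\|_\infty\le\rho,\quad\|w'\|_\infty\le\rho,\quad|\langle\mu_\pm,w'\rangle|\le\rho\sqrt m,\quad|\langle b,w'\rangle|\le(\rho+\mathrm{sl}_b(\hat u))\sqrt m\ \text{ for all }b.\tag{13}$$
Conditions 1–4 then hold, by (11) and Proposition 6.6. Condition 5 holds if $\rho$ is small in terms of $\varepsilon$ and $f$.

Let $\tilde G:=\tilde B_{S'}/\sqrt m$, and let $G$ have columns $b/\sqrt m$, $b\in S'$. Averaging over $\pm w$ shows that the rounding to $x$ costs at most a factor $e^{-\rho^2m/2}$. Insert the factor $e^{-\rho^2(\|w\|^2+\|w'\|^2)/(2\delta^2)}\le1$ and evaluate the two Gaussian integrals. The powers of $2\pi\delta^2$ and of $\rho$ cancel, leaving
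$$Z\ge e^{-\rho^2m/2}\,\Delta_\rho(\tilde G)^{-1/2}\Delta_\rho(G)^{-1/2}\,\mathbb P_{w,w'}\big((13)\big).$$
Here $w$ and $w'$ are independent centred Gaussian vectors with covariances $\delta^2(\rho^2I+\tilde G^\top\tilde G)^{-1}$ and $\delta^2(\rho^2I+GG^\top)^{-1}$. Both covariances are at most $\rho^4I$.

Each slab in (13) fails with probability at most $e^{-1/(8\rho^2)}$. By the bound on slacks in Proposition 6.6, these probabilities sum to at most
$$e^{-1/(8\rho^2)}\Big(Cm+\sum_be^{-\mathrm{sl}_b(\hat u)^2/8}\Big)\le C\rho m.$$
Šidák's inequality gives $\mathbb P_{w,w'}((13))\ge e^{-C\rho m}$. Finally, $\tilde G-G$ has rank at most $2$ and $\|\tilde G\|\le R$. By interlacing, $\Delta_\rho(\tilde G)\le(1+R^2/\rho^2)^2\Delta_\rho(G)$. Lemma 6.5 now yields
$$Z\ge e^{m-C\rho m}.\tag{14}$$

**Step 3: integrating one column.** Fix $u$ with $\|u\|+|\langle\mu_*,u\rangle|\le R+1$. For a column $a$ of $A$ outside $T$, put $q_\tau:=\mathbb P(\mathrm{sl}_{\tau a}(u)<-\rho)$ and $q:=q_++q_-$. The two events are disjoint. So an unused column satisfies condition 3 with probability $1-q$.

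Let $b$ have a type $\tau$ with $|\gamma_\tau(u)|\le M+1$. We claim that, uniformly over $\|u'\|=O(1)$ and $\|u'\|_\infty=O(m^{-1/4})$, for large $m$,
$$\mathbb E\Big[\varphi_\delta(\mathrm{sl}_b)\mathbf 1\{|\mathrm{sl}_b|\le\rho\}\,e^{\langle\tilde b-u,u'\rangle}\Big]\le e^{C\rho}\,q_\tau\,e^{\|u'\|^2/2}.\tag{15}$$
Indeed, (8) says that $\langle\tilde b,\theta_\tau+\lambda_\tau u\rangle=\gamma_\tau-\lambda_\tau\mathrm{sl}_b$. By Lemma 6.3(a), $te^\ell$ times the left side of (15) is at most
$$\varphi(0)\exp\big(D_\tau(\lambda_\tau u+u')-\langle u,u'\rangle-\gamma_\tau+\rho\big)+o(1).$$
Also $\langle u,\theta_\tau\rangle=\langle u,\mu_*\rangle+o(t)=o(t)$. The same lemma, applied to an interval of length $\log(1/\rho)$, gives
$$te^\ell q_\tau\ge(1-\rho)\varphi(0)\exp\big(D_\tau(\lambda_\tau u)-\gamma_\tau-\rho\big)-o(1).$$
A coordinatewise Taylor expansion gives
$$D_\tau(\lambda_\tau u+u')-D_\tau(\lambda_\tau u)=\lambda_\tau\langle u,u'\rangle+\tfrac12\|u'\|^2+O\Big(\sum_i|u_i'|(|u_i|+|u_i'|)(|\theta_{\tau,i}|+|u_i|+|u_i'|)\Big).$$
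The last term is $O(\|\theta_\tau\|_\infty+\|u'\|_\infty)=o(1)$. This proves (15).

**Step 4: integrating all of $S'$.** Condition on the columns in $J$. Fix $x$, $p$, $U$ and the indices of $S'$, and list its columns as $b_1,\dots,b_k$. Put
$$X_0:=\bar pU-x,\qquad X_l:=X_{l-1}+\frac{p_l(\tilde b_l-u)}{\sqrt m},\qquad\sigma_l:=\delta^2+\frac1m\sum_{i>l}p_i^2\in[\delta^2,5R].$$
Then $X_k=\tilde B_{S'}p/\sqrt m-x$, and on $\mathcal G$ we have $\|X_l\|\le C\sqrt m$ for all $l$.

Let $\psi$ be the even $C^1$ function that equals $x^2/2$ for $|x|\le m^{1/4}$ and is affine beyond. Then $\psi'^2\le2\psi\le x^2$. Define
$$\Psi(X):=\sum_i\psi(X_i),\qquad H_\sigma(X):=(2\pi\sigma)^{-m/2}e^{-\Psi(X)/\sigma},$$
so that $\varphi_\delta(X_k)\le H_{\sigma_k}(X_k)$.

Suppose that $\|X_{l-1}\|\le C\sqrt m$ and $b_l$ is regular. Then the increment $X_l-X_{l-1}$ has bounded norm. Outside a small set of coordinates, both vectors lie in the quadratic range of $\psi$. By convexity and regularity,
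$$\Psi(X_l)\ge\Psi(X_{l-1})+\frac{p_l}{\sqrt m}\langle\nabla\Psi(X_{l-1}),\tilde b_l-u\rangle+\frac{p_l^2}2-o(1).$$
The vector $u':=-p_l\nabla\Psi(X_{l-1})/(\sigma_l\sqrt m)$ is admissible in (15), and $\frac12\|u'\|^2\le p_l^2\Psi(X_{l-1})/(m\sigma_l^2)$. Moreover $\Psi(X_{l-1})=O(m)$, and
$$\frac m2\log\frac{\sigma_{l-1}}{\sigma_l}\le\frac{p_l^2}{2\sigma_l},\qquad\frac1{\sigma_{l-1}}-\frac1{\sigma_l}+\frac{p_l^2}{m\sigma_l^2}=O(m^{-2}).$$
Summing over the types allowed by condition 2, we obtain
$$\sum_\tau\mathbb E_{b_l}\Big[\varphi_\delta(\mathrm{sl}_{b_l})\mathbf 1\{|\mathrm{sl}_{b_l}|\le\rho,\ b_l\text{ regular}\}H_{\sigma_l}(X_l)\Big]\le e^{C\rho}\,q\,H_{\sigma_{l-1}}(X_{l-1}).$$

Apply this for $l=k,\dots,1$, integrate the unused columns, and sum over the index sets of $S'$. With $N':=N-s-|J|$, the resulting factor is $\binom{N'}kq^k(1-q)^{N'-k}\le1$. Next change variables from $U$ to $X=\bar pU-x$, at a cost $\bar p^{-m}\le e^{C\rho m}$. The conditional mean of the terms of $Z$ with given $J,x,k$ is thus at most
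$$e^{C\rho m}\iint H_{\sigma_0}(X)\,dX\,dp,\tag{16}$$
where the integral is over $\|X\|\le C\sqrt m$ and conditions 1 and 5.

**Step 5: condition 5 is exponentially unlikely.** For large $m$ we have $1\le\int H_{\sigma_0}\le2$. Under condition 1, $dp$ is at most $e^{m+C\rho m}$ times the law under which the $p_b+\rho$ are i.i.d. standard exponential.

Consider the first alternative in condition 5, together with $|\bar p-1|\le2R\rho$. For small $\rho$, it forces the sample mean of $p_b+\rho$ or of $f(p_b+\rho)$ to deviate from its expectation by a constant depending only on $\varepsilon$, $f$ and $R$. Since $k\ge m/2$, this has probability at most $e^{-c_1m}$.

For the second alternative, note that $I:=\{i:|X_i|>m^{1/4}\}$ is small when $\|X\|\le C\sqrt m$. Under the law proportional to $H_{\sigma_0}$, the coordinates of $X_{I^c}$ are independent and symmetric, with subgaussian norm at most $C$. By a net argument, $\|\mathrm P_{F_J}X_{I^c}\|\ge\varepsilon\sqrt m/2$ has probability at most $5^{\dim F_J}e^{-c_1m}$.

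In both cases $c_1>0$ is independent of $\rho$ and $M$. Sum (16) over $k$, $x$ and $J$, using $\dim F_J\le Rm/M+o(m)$ and Lemma 6.4(f). For $M$ large in terms of $\rho$, we get
$$\mathbb EZ\le e^{m-c_1m+C\rho m}.$$
For small $\rho$, Markov's inequality shows that (14) has probability $o(1)$. ∎

### 6.5 Proof of Theorem 5.1

Fix $\varepsilon\in(0,1)$. Take $M\ge\varepsilon^{-2}$ so large that the second bound in (12) holds whp and Lemma 6.4(e) applies to $J$. Put $e_J:=\frac1m\sum_Jp_b\tilde b$. By (7), the vector in (12) is $\chi:=u+e_0+e_J$, and $\|\chi\|\le C$. Hence there is a small set $I$ such that
$$|\langle g,\chi\rangle|\le\varepsilon\|g\|+C\|g_I\|\qquad\text{for all }g\in F_J.\tag{17}$$
By Lemma 6.4(e), $\|\mathrm P_Ee_J\|+\|(e_J)_I\|\le C\varepsilon$.

**Off the support.** Take $g=\Pi e_J$ in (17). Since $g\perp e_0$, we obtain $\|\Pi e_J\|^2\le C\varepsilon-\langle e_J,u\rangle$. For $b\in S$, (8) gives $-\langle\tilde b,u\rangle\le C(1+(\xi_b)_+)$. By Hölder's inequality, Lemma 6.4(a) and (11),
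$$-\langle e_J,u\rangle\le\frac Cm\,\|p\|\,|J|^{1/4}\Big(\sum_S(1+(\xi_b)_+)^4\Big)^{1/4}\le CM^{-1/2}\le C\varepsilon.$$
The lower bound in Lemma 6.4(e) now gives
$$\frac1m\sum_Sp_b^2\,\mathbf 1\{p_b>M\}\le4\|\Pi e_J\|^2\le C\varepsilon.\tag{18}$$

The first bound in (12) does not involve $M$. So the measure $\frac1m\sum_S\delta_{p_b}$ converges weakly in probability to the standard exponential law. By (18) its second moment converges as well, that is, $\|p\|^2/m\to2$. Since $W\sim\eta_*\sqrt{m/(2L)}$,
$$\|\hat x_{T^c}\|^2=\frac{W^2}{m^2}\|p\|^2=(1+o_{\mathbb P}(1))\frac{\eta_*^2}L.$$
The exponential law has no atom at $0$, so only $o_{\mathbb P}(m)$ of the $p_b$ vanish. The last claim of the theorem follows.

**On the support.** By (3), every unit vector $g$ in the range of $A_T$ has $\|g_I\|=o(1)$. So (17) gives $\|\mathrm P_0(u+e_0)\|\le C\varepsilon$ whp. This quantity does not involve $M$, and hence it is $o_{\mathbb P}(1)$. The definitions of $u$ and $e_0$ give
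$$t^2v-\frac{z-A_Th}W=(u+e_0)+\Big(t^2v^\circ-\frac{y^\circ}W\Big)-\sum_\tau(\beta_\tau-\pi_\tau)\Big(\mu_\tau-\frac{y^\circ}W\Big)-(\beta-1)\frac{y^\circ}W.$$
Apply $\mathrm P_0$, and use Lemma 6.1(c), $\beta\to1$ and $\|\mathrm P_0y^\circ\|/W\le C(1+t\|h^\circ\|)$. This proves (6). Lemma 6.2 then gives $\|h-h^*\|^2=o_{\mathbb P}(\mathcal R)$.

Finally, $\|\hat x-x_0\|^2=\|h\|^2+\|\hat x_{T^c}\|^2=(1+o_{\mathbb P}(1))\mathcal R$. All the estimates hold simultaneously for every optimal pair. ∎

### 6.6 Proof of Proposition 5.2

(a) Whp $A$ has rank $m$, and then some solution has at most $m$ nonzero entries. For this solution,
$$\|z\|_\infty=\|A\hat x\|_\infty\le\|\hat x\|_1\le\sqrt m\,\|\hat x\|.$$
For Gaussian noise, $\|z\|_\infty^2/\|z\|^2\sim2(\log m)/m$ in probability.

(b) Let $A=DG$, where $G$ is standard Gaussian and $D$ is an independent diagonal matrix with i.i.d. entries uniform on $\{\sqrt{1/2},\sqrt{3/2}\}$. The constraint $Ax=z$ is equivalent to $Gx=D^{-1}z$. By (A4) and Chebyshev's inequality, $\|D^{-1}z\|^2/\|z\|^2\to\frac43$ in probability. Apply Theorem 5.1 conditionally on $D$. ∎

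## 7. Conclusion

We determined the error of noisy basis pursuit for all i.i.d. subgaussian matrices, at every sparsity level below the recovery threshold. To first order, the error depends on the entries only through their variance and on the noise only through its norm. For subgaussian noise this holds until $\log(N/m)$ is of order $m/\log m$, where the largest noise coordinate can take over.

Our argument gives no rate of convergence. It also does not cover heavy-tailed entries, such as the log-normal designs simulated in [2]. Both questions remain open, as does the exact constant at which (A4) can no longer be relaxed.

## Appendix

### A.1 Proof of Lemma 6.4

In (a)–(c) we treat one type at a time, so the columns are independent.

(a) By Lemma 6.3(b) with $u=0$, the sum $\sum_b(\xi_b)_+^4$ has mean and variance at most $Cm$. The count at level $k$ has mean and variance at most $Ce^km$. Apply Chebyshev's inequality and a union bound over the integers $k\ge0$.

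(b) For a unit vector $u$ and $x\ge0$, Lemma 6.3(b) gives
$$N\,\mathbb P\big(k\le\xi_b\le k+1,\ |\langle\tilde b,u\rangle|\ge x\big)\le Cme^{-k-cx^2}.$$
Put $Y_b:=(|\langle\tilde b,u\rangle|-C_1\sqrt{\omega_b})_+$, where $cC_1^2\ge2$. Summing over $k\in\mathbb Z$ gives $N\,\mathbb P(Y_b>x)\le Cme^{-cx^2}$. Hence $N\,\mathbb E[e^{cY_b^2/2}-1]\le Cm$, and $\sum_bY_b^2\le Cm$ with probability at least $1-e^{-2m}$. Take a union bound over a $\frac12$-net of the sphere with at most $5^m$ points. For $u$ in the net,
$$\Big\langle\sum_bp_b\tilde b,u\Big\rangle\le\|p\|\,\|Y\|+C_1\sum_b|p_b|\sqrt{\omega_b},$$
which proves (b).

(c) Fix a large constant $k$, and condition on the set of columns with $\xi_b\in[-k,-k+1]$. By Lemma 6.3(a), whp there are $n\ge ce^km$ of them. They are i.i.d., and by Lemma 6.3(b) their conditional law satisfies $\mathbb Ee^{\langle\tilde b,u\rangle}\le Ce^{C\|u\|^2}$, with $C$ independent of $k$.

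Let $u\perp\mu_\tau$ be a unit vector and $Y:=\langle\tilde b,u\rangle$. Since $\langle u,\theta_\tau\rangle=o(t)$, Lemma 6.3(a) gives, for $|x|\le1$,
$$\mathbb Ee^{xY}=e^{D_\tau(xu)}+o(1)=1+x^2/2+O(|x|^3)+o(1).$$
Compare Taylor expansions at $\pm x$, and then let $x\to0$. This gives $\mathbb EY=o(1)$ and $\mathbb EY^2=1+o(1)$, uniformly in $u$. Since $\mathbb EY^4\le C$, Hölder's inequality yields $\mathbb EY_+\ge c$.

By Hoeffding's inequality, $\frac1n\sum_b\langle\tilde b,u\rangle_+\ge c/2$ with probability at least $1-e^{-c'n}$. Whp the matrix of these $n$ centred columns has norm at most $C\sqrt n$, so this average is $C$-Lipschitz in $u$. For large $k$, a union bound over a net of constant mesh proves (c).

(d) There are $e^{o(m)}$ pairs $(b,I)$. Apply Bernstein's inequality and a union bound. In the same way, the Hanson–Wright inequality shows that whp $\|\Pi b\|^2\ge0.9m$ for all $b$.

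(f) Define a measure on signed columns by $\int g\,d\nu:=N\sum_\tau\mathbb E[e^{-2\omega_b}g(b)]$, where $b$ has type $\tau$. Summing Lemma 6.3(b) over $k$ gives
$$\int e^{\langle\tilde b,u\rangle}d\nu\le Cm\,e^{C\|u\|^2}.\tag{19}$$
Let $\mathcal P$ be a property of $k$-tuples. The expected number of $\varepsilon$-light $k$-sets all of whose orderings have $\mathcal P$ is at most
$$e^{2\varepsilon m}\,\nu^{\otimes k}(\mathcal P)/k!.\tag{20}$$
A light set has $k\le\varepsilon m$, and $\sum_{k\le\varepsilon m}(Cm)^k/k!\le(eC/\varepsilon)^{\varepsilon m}$. This proves (f).

(e) Let $p\in\mathbb R^k$ be a unit vector. Let $u_l$ be vectors of norm at most $1$, each depending only on $b_1,\dots,b_{l-1}$. Successive integration in (19) and Chernoff's bound give, for $\varepsilon'>0$,
$$\nu^{\otimes k}\Big(\Big|\sum_lp_l\langle\tilde b_l,u_l\rangle\Big|\ge\varepsilon'\sqrt m\Big)\le2(Cm)^ke^{-c\varepsilon'^2m}.\tag{21}$$
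Take $\varepsilon'$ small in terms of $\varepsilon$, and let $p$ run over an $\varepsilon'$-net of the sphere. If $\varepsilon_0$ is small in terms of $\varepsilon'$, then (20) and (21) permit a union bound over all $\varepsilon_0$-light sets, this net, and $e^{o(m)}$ choices of the rule $(u_l)$.

First take $u_l\equiv u$, with $u$ in a $\frac14$-net of the unit sphere of $E$, or of $\mathbb R^I$ for a small $I$. This gives the upper bound in (e).

For the lower bound, put $X_l:=\Pi\sum_{i\le l}p_i\tilde b_i$. By (b), $\|X_l\|\le C_2\sqrt m$ for light sets. Take $u_l:=X_{l-1}/(C_2\sqrt m)$ when this has norm at most $1$, and $u_l:=0$ otherwise. Since $\Pi\tilde b=\Pi b$, whp every light set has an ordering for which
$$\|X_k\|^2=\sum_lp_l^2\|\Pi b_l\|^2+2\sum_lp_l\langle\tilde b_l,X_{l-1}\rangle\ge(0.9-2C_2\varepsilon')m$$
for all $p$ in the net. Part (b) extends the required bound to the whole sphere. ∎

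### A.2 Proof of Lemma 6.5

Signs do not affect $\Delta_\rho$, and there are at most $(N+1)^{Rm}=e^{o(m^2)}$ sets of indices. It therefore suffices to bound the failure probability for one $m\times k$ matrix $B$ by $e^{-cm^2}$. In this proof constants may depend on $R$ and $\rho$.

Let $g(x):=\log(1+x^2/\rho^2)$. Then
$$\log\Delta_\rho(B/\sqrt m)=(m+k)\log\rho+\sum_ig(s_i),$$
where $s_i$ are the singular values of $B/\sqrt m$. Since $g''$ is integrable, $g$ is a difference of two even convex Lipschitz functions. Hence $\sum_ig(s_i)$ is a difference of two convex functions of $B$, each $C$-Lipschitz in the Frobenius norm.

Truncate the entries of $B$ at a large constant and recentre them, obtaining $B'$. By Bernstein's inequality, this changes $\log\Delta_\rho$ by at most $\rho m/3$, except with probability $e^{-cm^2}$. By Talagrand's inequality, $\log\Delta_\rho(B'/\sqrt m)$ exceeds its mean by $\rho m/3$ with probability at most $e^{-cm^2}$.

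The entries of $B'$ are independent and centred, with variance at most $1$. So a squared $r\times r$ minor has mean at most $r!$. By the Cauchy–Binet formula,
$$\mathbb E\Delta_\rho(B'/\sqrt m)\le\sum_r\rho^{m+k-2r}\binom mr\binom kr\frac{r!}{m^r}=\frac{m!}{m^m}\sum_r\frac{(\rho m)^{m-r}}{(m-r)!}\binom kr\rho^{k-r}\le\frac{m!}{m^m}\,e^{\rho(m+k)}.$$
Jensen's inequality and Stirling's formula complete the proof. ∎
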